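\documentclass[11pt]{amsart}

\usepackage{geometry}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[utf8]{inputenc}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\renewcommand{\P}{\ensuremath{\mathrm{P}}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Th}{\Theta}
\DeclareMathOperator{\mex}{mex}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\title[A short proof of Manabe's theorem]{A Short Proof of Manabe's Theorem on Purely Periodic Three-move Subtraction Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

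\begin{document}

\begin{abstract}
We give a short, self-contained proof of Manabe's theorem on subtraction
games with three moves $a<b<c$. The theorem attaches a test on
$c\bmod(a+b)$ to each of the sums $a+b$, $c+a$ and $c+b$. For $a\ge2$,
$\gcd(a,b,c)=1$ and $c\ne a+b$, it states that one successful test makes
the Sprague--Grundy sequence purely periodic, and it identifies the least
period and the losing positions. We check repetition directly on
nim-values. Minimality follows because a pure period that does not exceed
the largest move makes that move redundant. The proof does not need to
separate the values $2$ and $3$, and it has no case distinction on $b/a$.
We then recover Manabe's rule for these two values in a few lines, and we
prove his conjecture that the tests for $c+a$ and $c+b$ are necessary for
those periods.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

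In the \emph{subtraction game} given by a finite nonempty set $A$ of
positive integers, the \emph{options} of a position
$x\in\N=\{0,1,\ldots\}$ are the numbers $x-s\ge0$ with $s\in A$. The
\emph{nim-value} of $x$ is
\[
  \G_A(x)=\mex\{\G_A(x-s):s\in A,\ s\le x\},
\]
where the mex of a set is the least element of $\N$ outside it. The
positions of value $0$ are the losing positions, or \emph{$\P$-positions},
and form the set $\W_0(A)$. We call $p\ge1$ a \emph{pure period} if
$\G_A(x+p)=\G_A(x)$ for all $x\ge0$, and we call $\G_A$ \emph{purely
periodic} if it has one.

Let $S=\{a,b,c\}$ with $0<a<b<c$. Manabe \cite{Manabe} gives a test for
each of the \emph{candidates} $a+b$, $c+a$ and $c+b$, in terms of the game
$B=\{a,b\}$ and the \emph{angle} $\rho=c\bmod(a+b)$. His Main Theorem
\cite[Theorem~34]{Manabe} assumes $a\ge2$, $\gcd(a,b,c)=1$ and $c\ne a+b$.
It says that if some candidate passes its test, then $\G_S$ is purely
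periodic, the smallest such candidate is the least period, and $\W_0(S)$
is given by an explicit formula. Our purpose is to give a simpler proof of
the whole of this statement (Theorem~\ref{thm:main}).

The original proof first shows that $\W_0(S)$ is periodic. Two longer
stages follow. One passes from $\W_0(S)$ to $\G_S$ by locating the values
$2$ and $3$ \cite[Lemmas~40 and~41, Theorem~42, Corollary~43]{Manabe}. The
other proves minimality by classifying the prefixes of the two-move
pattern that can be closed into a cycle. That classification rests on
tables of gaps and differences for the various shapes of $(a,b)$
\cite[Lemma~14, Proposition~48, Appendix~A]{Manabe}.

Two elementary lemmas remove both stages. Lemma~\ref{lem:repeat} tests a
period on the nim-values themselves. For $c+a$ and $c+b$ it asks only
whether certain positions share a value with a position below $b$. Such a
value is $0$ or $1$, and Ferguson's pairing reduces the value $1$ to the
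value $0$. For minimality, a proper divisor of $c+a$ or $c+b$ is smaller
than $c$, and Lemma~\ref{lem:delete} shows that so short a period forces
$\G_S=\G_B$. This is exactly the case in which $a+b$ passes its test.

\begin{example}
Take $S=\{2,5,10\}$. The sequence $\G_B$ repeats the word $0011021$, and
the first $c+b=15$ values of $\G_S$ are
\[
  0011021001\;12233 .
\]
The last $a=2$ of them are nonzero, and by Lemma~\ref{lem:repeat} this
alone makes $15$ a pure period. Since $\G_S\ne\G_B$,
Lemma~\ref{lem:delete} shows that it is the least one.
\end{example}

\begin{remark}\label{rem:credit}
Lemmas~\ref{lem:repeat} and~\ref{lem:delete} are nim-value versions of two
results of Mikl\'os and Post on outcomes: the translating-zeros lemma, and
the redundancy of moves larger than a pure period
\cite[Lemma~2.12 and Proposition~2.9]{MiklosPost}. Those authors also note
that two moves adding up to the period need no checking
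\cite[Corollary~2.12.1]{MiklosPost}, and Manabe uses this for $\W_0(S)$.
The two-move game, and the principle that a move never joining equal
values can be adjoined freely, are in \cite[pp.~84 and~530]{WW}.
Lemma~\ref{lem:ferguson} is due to Ferguson \cite{Ferguson}.

From \cite{Manabe} we take the tests, the sieve $T_P$ and the function
$L$. We also keep three short arguments from that paper: the description
of $\Lambda$ in Proposition~\ref{prop:base}(iii), the calculation in
Lemma~\ref{lem:first}, and the descent in Proposition~\ref{prop:base}(ii)
and Theorem~\ref{thm:verify}(i). Everything we use is proved below. Our
contribution is the replacement of the two stages described above, the
short proof of Theorem~\ref{thm:L}, and the converse in
Theorem~\ref{thm:converse}.

Particular families of three-move games were solved earlier by Ho
\cite{Ho}, Zhang \cite{Zhang} and Moriwaki \cite{Moriwaki}. The role of
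the three pair sums was conjectured by Flammenkamp \cite{Flammenkamp} for
outcomes and by Ward \cite{Ward} for nim-values. See \cite[\S1]{Manabe}
for a fuller history.
\end{remark}

Section~\ref{sec:prelim} contains the general lemmas and the two-move
game, and \S\ref{sec:criterion} proves the Main Theorem. The last two
sections are complements on which that proof does not depend:
\S\ref{sec:values} treats the values $2$ and $3$, and
\S\ref{sec:necessity} proves the converse of each test. We do not revisit
the additive formula of \cite{Manabe} or its tables of angles and
enumerations, which are separate results.

\section{Preliminaries}\label{sec:prelim}

All intervals are intervals of integers. A sequence with a pure period $P$
is a function on $\Z/P\Z$. Hence all its eventual periods are pure, and
the least of them divides $P$.

\subsection*{Repetition, deletion and pairing}

\begin{lemma}[Repetition]\label{lem:repeat}
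An integer $p\ge\max A$ is a pure period of $\G_A$ if and only if every
$s\in A$ satisfies
\begin{equation}\label{eq:repeat}
  \G_A(x+p-s)\ne\G_A(x)\qquad(0\le x<s).
\end{equation}
If $p-s\in A$, then \eqref{eq:repeat} holds automatically.
\end{lemma}

\begin{proof}
The condition is necessary because $x+p-s$ is an option of $x+p$.
Conversely, assume it and prove $\G_A(x+p)=\G_A(x)$ by induction on $x$.
The options $x+p-s$ with $s\le x$ have the values $\G_A(x-s)$, whose mex
is $\G_A(x)$. By \eqref{eq:repeat}, no option with $s>x$ has the value
$\G_A(x)$, so these further options leave the mex unchanged. Finally, if
$p-s\in A$, then $x$ is an option of $x+p-s$, and their values differ.
\end{proof}

\begin{lemma}[Deletion]\label{lem:delete}
Let $|A|\ge2$, $t=\max A$ and $A'=A\setminus\{t\}$. If $\G_A$ has a pure
period $p\le t$, then $\G_A=\G_{A'}$. Consequently, if $\G_A\ne\G_{A'}$,
any pure period $P\le2t$ of $\G_A$ is its least period.
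\end{lemma}

\begin{proof}
Let $x\in\N$ and $r=x\bmod p$. Each value smaller than $\G_A(x)=\G_A(r)$
occurs as $\G_A(r-s)=\G_A(x-s)$ for some $s\in A$ with $s\le r$, and
$s\in A'$ because $r<t$. No option of $x$ has the value $\G_A(x)$. Thus
$\G_A$ satisfies the recursion that defines $\G_{A'}$. For the last
assertion, a proper divisor of $P$ is at most $P/2\le t$.
\end{proof}

\begin{lemma}[Ferguson's pairing \cite{Ferguson}]\label{lem:ferguson}
Let $a=\min A$. Then $\G_A(x)=1$ if and only if $x\ge a$ and
$\G_A(x-a)=0$.
\end{lemma}

\begin{proof}
Both sides fail for $x<a$, so let $x\ge a$. By induction, $x$ has an
option $x-s$ of value $1$ exactly when $x-a$ has an option $x-a-s$ of
value $0$, that is, when $\G_A(x-a)\ne0$. In that case $\G_A(x)\ne1$.
Otherwise $x$ has the option $x-a$ of value $0$ and none of value $1$, so
$\G_A(x)=1$.
\end{proof}

\subsection*{The two-move game}

Put $W=\W_0(B)$, $\delta=b-a$ and
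\[
  \cZ=\{x\in[0,b):\lfloor x/a\rfloor\text{ is even}\},\qquad
  D=[a,b)\setminus\cZ,\qquad \Lambda=[\delta,b)\setminus\cZ .
\]
Since $[0,a)\subseteq\cZ$, we have $[0,b)=\cZ\sqcup D$ and
$\Lambda\subseteq D$. Translates of these three sets, and all sums
involving $\rho$, are taken in $\Z/(a+b)\Z$.

\begin{prop}\label{prop:base}\leavevmode
\begin{enumerate}
\item[(i)] $\G_B$ has the pure period $a+b$, and $W\cap[0,a+b)=\cZ$.
\item[(ii)] If $\G_B(x)>0$, then $x\ge a$ and $\G_B(x-a)=\G_B(x)-1$.
\item[(iii)] $\Z/(a+b)\Z=\cZ\sqcup(\cZ+b)\sqcup\Lambda$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) For $p=a+b$ both conditions of Lemma~\ref{lem:repeat} are automatic.
For $x<b$ we have $\G_B(x)=\G_{\{a\}}(x)=\lfloor x/a\rfloor\bmod2$, and
from $[b,a+b)$ the move $b$ leads into $[0,a)\subseteq W$.

(ii) For the value $1$ this is Lemma~\ref{lem:ferguson}. The only other
case is $\G_B(x)=2$. Then the two options of $x$ have the values $0$ and
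$1$, and the same lemma excludes $\G_B(x-a)=0$.

(iii) A residue $w$ lies in $\cZ+b$ exactly when $w+a$ lies in $\cZ$
modulo $a+b$. For $w\in[0,\delta)$, just one of $w$ and $w+a$ is in $\cZ$.
For $w\in[\delta,b)$, the point $w+a\in[b,a+b)$ is not in $\cZ$, and $w$
is in just one of $\cZ$ and $\Lambda$. The remaining interval $[b,a+b)$ is
contained in $\cZ+b$ and misses $\cZ\cup\Lambda$.
\end{proof}

These are the sets $\cZ$, $D$ and $\Lambda$ of \cite{Manabe}. There
$\Lambda$ is given by its endpoints: with $\eta=\lfloor\delta/a\rfloor$,
it is $[\delta,(\eta+1)a)$ for odd $\eta$ and $[(\eta+1)a,b)$ for even
$\eta$. In both cases this is the part of $[\delta,b)$ on which
$\lfloor x/a\rfloor$ is odd.

\section{The angle criterion}\label{sec:criterion}

Unless further hypotheses are stated, $0<a<b<c$ are arbitrary integers.

\subsection*{The positions below \texorpdfstring{$c+b$}{c+b}}

On $[0,c)$ the move $c$ cannot be played, so $\G_S=\G_B$ there. The next
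$b$ positions are described as follows.

\begin{lemma}\label{lem:first}
For $0\le u<b$,
\[
  c+u\in\W_0(S)\iff u\in D\ \text{ and }\ \rho+u\in\cZ\cup\Lambda .
\]
\end{lemma}

\begin{proof}
The options $u$ and $c+u-b$ lie below $c$. Neither is a $\P$-position
exactly when $u\in D$ and $\rho+u\notin\cZ+b$, which is the stated
condition by Proposition~\ref{prop:base}(iii). When $u\in D$, the third
option $c+u-a$ is not a $\P$-position either, since it has a move to
$u-a\in\cZ$.
\end{proof}

\subsection*{The tests and their sufficiency}

\begin{defi}[{\cite[Definitions~15 and~19]{Manabe}}]\label{def:theta}
A candidate $P$ is \emph{admissible} if $\rho\in\Th_P$, where
\begin{align}
  \rho\in\Th_{a+b}&\iff \cZ\cap(\cZ+\rho)=\varnothing,
    \tag{T0}\label{T0}\\
  \rho\in\Th_{c+a}&\iff \cZ\cap[0,\delta)\cap(\cZ+\delta-\rho)=\varnothing,
    \tag{T1}\label{T1}\\
  \rho\in\Th_{c+b}&\iff (\rho+\Lambda)\cap\cZ=\varnothing
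    \ \text{ and }\ (\rho+D)\cap\Lambda=\varnothing.
    \tag{T2}\label{T2}
\end{align}
For $P\in\{c+a,c+b\}$, the \emph{sieve} $T_P$ is the set of $x\in\N$ whose
remainder $r=x\bmod P$ satisfies $r\in W$ and $r-c\notin W$. Negative
integers do not belong to $W$.
\end{defi}

\begin{thm}[Sufficiency]\label{thm:verify}\leavevmode
\begin{enumerate}
\item[(i)] $\rho\in\Th_{a+b}$ if and only if $\G_S=\G_B$.
\item[(ii)] If $P\in\{c+a,c+b\}$ is admissible, then $P$ is a pure period
of $\G_S$ and $\W_0(S)=T_P$.
\end{enumerate}
\end{thm}

\begin{proof}
\emph{The candidate $a+b$.} Condition \eqref{T0} says that no two elements
of $W$ differ by $c$. This certainly holds if $\G_S=\G_B$. Conversely,
assume \eqref{T0}. If $\G_B(x)=\G_B(x+c)=i$, then
Proposition~\ref{prop:base}(ii) puts both $x-ia$ and $x+c-ia$ in $W$,
which is impossible. So the move $c$ never joins equal values of $\G_B$,
and $\G_B$ satisfies the recursion that defines $\G_S$.

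\emph{The candidate $c+a$.} In Lemma~\ref{lem:repeat} the conditions for
$s=a$ and $s=c$ are automatic. Hence $c+a$ fails to be a pure period
exactly when
\[
  \G_S(x+c-\delta)=\G_S(x)\quad\text{for some }x\in[0,b).
\]
As $x<b$, the common value is $0$ or $1$. If it is $1$, replacing $x$ by
$x-a$ makes it $0$, by Lemma~\ref{lem:ferguson}. So failure means that
$x+c-\delta\in\W_0(S)$ for some $x\in\cZ$. For $x\ge\delta$ the position
$x+c-\delta$ lies in $[c,c+a)$, which contains no $\P$-position by
Lemma~\ref{lem:first}. For $x<\delta$ it lies below $c$, and it is a
$\P$-position exactly when $x+\rho-\delta\in\cZ$. Therefore
\begin{equation}\label{eq:ca}
  c+a\text{ is a pure period of }\G_S\iff\rho\in\Th_{c+a}.
\end{equation}

\emph{The candidate $c+b$.} Now the conditions for $s=b$ and $s=c$ are
automatic. Since $\G_S$ vanishes on $[0,a)$, the condition for $s=a$ says
that $c+u\notin\W_0(S)$ for all $u\in[\delta,b)$. As
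$D\cap[\delta,b)=\Lambda$, Lemma~\ref{lem:first} gives
\begin{equation}\label{eq:cb}
  c+b\text{ is a pure period of }\G_S\iff
  (\rho+\Lambda)\cap(\cZ\cup\Lambda)=\varnothing .
\end{equation}
The right side follows from \eqref{T2}, because $\Lambda\subseteq D$.

\emph{The $\P$-positions.} Let $P\in\{c+a,c+b\}$ be admissible. Both
$\W_0(S)$ and $T_P$ repeat with period $P$ and agree with $W$ below $c$.
For $0\le u<P-c$, we have $c+u\in T_P$ exactly when $u\in D$ and
$\rho+u\in\cZ$. By Lemma~\ref{lem:first}, the two sets can differ at $c+u$
only if $u\in D$ and $\rho+u\in\Lambda$. For $P=c+a$ this is excluded by
$u<a$, and for $P=c+b$ by the second half of \eqref{T2}.
\end{proof}

\subsection*{The Main Theorem}

\begin{thm}[{Manabe \cite[Theorem~34]{Manabe}}]\label{thm:main}
Let $2\le a<b<c$, $\gcd(a,b,c)=1$ and $c\ne a+b$. Assume that one of
$a+b$, $c+a$, $c+b$ is admissible, and let $P$ be the smallest that is.
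Then $\G_S$ is purely periodic with least period $P$. Moreover
$\W_0(S)=\W_0(B)$ if $\rho\in\Th_{a+b}$, and $\W_0(S)=T_P$ otherwise.
\end{thm}

\begin{proof}
Theorem~\ref{thm:verify} and Proposition~\ref{prop:base}(i) give
everything except the minimality of $P$.

If $\rho\notin\Th_{a+b}$, then $\G_S\ne\G_B$ by
Theorem~\ref{thm:verify}(i). Since $P<2c$, Lemma~\ref{lem:delete} shows
that $P$ is the least period.

If $\rho\in\Th_{a+b}$, then $\G_S=\G_B$ and $P=a+b<2b$. Suppose that $P$
is not the least period. Lemma~\ref{lem:delete}, applied to $B$, gives
$\G_S(x)=\G_{\{a\}}(x)=\lfloor x/a\rfloor\bmod2$ for all $x$. For each
$s\in S$, the $a$ consecutive positions in $[s,s+a)$ have a move into
$[0,a)$, so $\lfloor x/a\rfloor$ is odd at all of them. This makes $s$ an
odd multiple of $a$. Hence $a$ divides $\gcd(a,b,c)=1$, contrary to
$a\ge2$.
\end{proof}

\begin{remark}
We never used $c\ne a+b$, and we used $a\ge2$ and $\gcd(a,b,c)=1$ only in
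the last sentence. These three hypotheses can therefore be replaced by the
single assumption that $b$ and $c$ are not both odd multiples of $a$. In
that excluded case $\G_S=\G_{\{a\}}$, with least period $2a$.
\end{remark}

\section{The higher nim-values}\label{sec:values}

By Lemma~\ref{lem:ferguson}, the positions of value $1$ form the set
$\W_0(S)+a$. So $\W_0(S)$ determines the set $V$ of positions of value $2$
or $3$. For $v\in V$, let $L(v)$ be the largest $k\ge0$ such that
$v,v-a,\ldots,v-ka$ all lie in $V$. The next statement applies whenever a
candidate is admissible, so it contains the non-additive case of
\cite[Theorem~42]{Manabe}. Its proof is short because periodicity is
already known.

\begin{thm}\label{thm:L}
Suppose that $\G_S$ has a pure period $P\le c+b$, and let $v\in V$. Then
$\G_S(v)=2$ if $L(v)$ is even, and $\G_S(v)=3$ if $L(v)$ is odd.
\end{thm}

\begin{proof}
The values $2$ and $3$ alternate along $v,v-a,\ldots,v-L(v)a$, so we must
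show that the last term has value $2$. It is enough to prove that
$\G_S(x)=3$ implies $\G_S(x-a)=2$. A position of value $3$ has three
options and so is at least $c$. After reducing $x$ modulo $P$, we may
therefore assume $c\le x<c+b$.

The options of $x$ take each of the values $0,1,2$ once, and
$\G_S(x-a)\ne0$ by Lemma~\ref{lem:ferguson}. Suppose that $\G_S(x-a)=1$.
The option $x-c$ is below $b$ and has value at most $1$, so
$\G_S(x-b)=2$. Since $x-b<c$, Proposition~\ref{prop:base}(ii) gives
$x-b\ge a$ and $\G_S(x-b-a)=1$. Then $x-a$ has an option of its own value,
a contradiction.
\end{proof}

\section{Necessity: the converse of each test}\label{sec:necessity}

The equivalences \eqref{eq:ca} and \eqref{eq:cb} also show that the tests
are exact.

\begin{thm}\label{thm:converse}
Let $0<a<b<c$. A candidate $P\in\{a+b,c+a,c+b\}$ is a pure period of
$\G_S$ if and only if $\rho\in\Th_P$. Moreover, if $\G_S$ has any pure
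period $p\le a+b$, then $\rho\in\Th_{a+b}$.
\end{thm}

\begin{proof}
Sufficiency was proved in \S\ref{sec:criterion}, and necessity for $c+a$
is part of \eqref{eq:ca}.

\emph{A pure period $p\le a+b$.} If $p\le c$, apply
Lemma~\ref{lem:delete} and Theorem~\ref{thm:verify}(i). Let $p>c$. The
move $b$ leads from $[b,a+b)$ into $[0,a)$, so
$\W_0(S)\cap[0,a+b)=\cZ$. As $p$ is a $\P$-position larger than $b$, it
equals $a+b$. Hence $\W_0(S)=W$, and no two elements of $W$ differ by $c$.
This is \eqref{T0}.

\emph{The pure period $c+b$.} The first half of \eqref{T2} is contained in
\eqref{eq:cb}. For the second, put $f(t)=|\cZ\cap(\cZ+t)|$ for
$t\in\Z/(a+b)\Z$, and note that $f(-t)=f(t)$. Intersecting the partition
in Proposition~\ref{prop:base}(iii) with $\cZ+t$ gives
\[
  |\Lambda\cap(\cZ+t)|=|\cZ|-f(t)-f(b-t),
\]
which is unchanged when $t$ is replaced by $b-t$. By \eqref{eq:cb} and the
same partition, $\Lambda\subseteq\cZ+b-\rho$. It follows that
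$\Lambda\subseteq\cZ+\rho$, and this set is disjoint from $D+\rho$.
\end{proof}

Theorem~\ref{thm:converse} proves the admissible angle conjecture
\cite[Conjecture~57]{Manabe}, and it removes the hypothesis $c\ge2(a+b)$
from \cite[Proposition~55]{Manabe}. Manabe also conjectures that, for
$a\ge2$, $\gcd(a,b,c)=1$ and $c\ne a+b$, every purely periodic game has an
admissible candidate \cite[Conjecture~52]{Manabe}. By
Theorems~\ref{thm:main} and~\ref{thm:converse}, this is equivalent to his
Conjecture~56, that the least period of such a game is one of the three
candidates. We do not prove that statement.

\section*{Generative AI disclosure}

This note was written by Claude, an AI model made by Anthropic. No proof
in it relies on computation, and none has been machine-checked.

\begin{thebibliography}{9}

\bibitem{WW} E.~R. Berlekamp, J.~H. Conway, R.~K. Guy,
\emph{Winning Ways for Your Mathematical Plays}, 2nd ed., A K Peters,
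2001--2004.

\bibitem{Ferguson} T.~S. Ferguson, On sums of graph games with last player
losing, \emph{Internat. J. Game Theory} \textbf{3} (1974), 159--167.

\bibitem{Flammenkamp} A.~Flammenkamp, \emph{Lange Perioden in
Subtraktions-Spielen}, Ph.D. thesis, Universit\"at Bielefeld, 1997.

\bibitem{Ho} N.~B. Ho, On the expansion of three-element subtraction sets,
\emph{Theoret. Comput. Sci.} \textbf{582} (2015), 35--47.

\bibitem{Manabe} H.~Manabe, \emph{Purely Periodic Three-move Subtraction
Games}, arXiv preprint, version dated September 16, 2026.

\bibitem{MiklosPost} I.~Mikl\'os, L.~Post, Superpolynomial period lengths
of the winning positions in the subtraction game, \emph{Internat. J. Game
Theory} \textbf{53} (2024), 1275--1313. Numbering as in arXiv:2312.02426.

\bibitem{Moriwaki} Y.~Moriwaki, \emph{Subtraction Nim with Continuous
Parameters}, arXiv:2606.11658, 2026.

\bibitem{Ward} M.~D. Ward, \emph{A Conjecture about Periods in Subtraction
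Games}, arXiv:1606.04029, 2016.

\bibitem{Zhang} S.~Zhang, On the linearity of the periods of subtraction
games, \emph{Theoret. Comput. Sci.} \textbf{985} (2024), 114350.

\end{thebibliography}
\end{document}
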